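\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sflow}{\operatorname{sf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\rStr}{\operatorname{Str}^{\mathrm{reg}}}
\newcommand{\btr}{{}^{\mathrm b}\mathrm{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
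\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{The Sharp Form of the Odd Dimensional Getzler--Wu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Xie's odd dimensional version of the index theorem of Getzler and Wu holds when the almost flatness bound is doubled, and fails for every larger bound. We compute the error for an arbitrary unitary. It counts the eigenvalues of a non-self-adjoint operator on the boundary that cross the negative real axis.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the exact range of validity of Xie's odd dimensional version \cite{X} of the higher Atiyah--Patodi--Singer index theorem of Getzler \cite{G2} and Wu \cite{W}. As in \cite{X}, we work with spin manifolds.

Let $N$ be a compact odd dimensional spin manifold with boundary, with a $b$-metric of product type near $\partial N$. Let $D$ be its Dirac operator, $B={}^\partial D$ the boundary operator, and $g\in U_r(C^\infty(N))$ a unitary. Suppose that $B$ is invertible, and let $\lambda$ be the smallest eigenvalue of $|B|$. Xie proved that if $\|[B,g]\|<\lambda$, then
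\begin{equation}\label{eq:xie}
\sflow(D,g^{-1}Dg)=\int_N\hat A(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g)+\langle\eta^\bullet(B),\Ch_\bullet({}^\partial g)\rangle .
\end{equation}
Here $\eta^\bullet(B)$ is the eta cochain, and the spectral flow is taken along the segment from $D$ to $g^{-1}Dg$. The left side is defined whenever this segment consists of Fredholm operators, and one would like \eqref{eq:xie} to hold in that generality. It does not, and the threshold is $2\lambda$.

\begin{theoremA}
\begin{enumerate}[\upshape(i)]
\item If $\|[B,g]\|<2\lambda$, both sides of \eqref{eq:xie} are defined and equal. They are also equal if $\|[B,g]\|=2\lambda$ and the left side is defined.
\item Let $n\ge3$ be odd, $c>2$ and $j\in\mathbb Z$. There are $N$ of dimension $n$ and $g$ with $\|[B,g]\|<c\lambda$ such that both sides of \eqref{eq:xie} are defined and their difference is $j$.
\end{enumerate}
\end{theoremA}

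We deduce this from a formula that requires neither of Xie's hypotheses. If the boundary Dirac operator has a kernel, the Dirac operator is not Fredholm. In that case $D$ and $B$ denote finite rank boundary perturbations in the manner of Melrose and Piazza \cite{MP}, which always exist. We also allow any \emph{admissible} path of Fredholm operators $\cD_s$ from $D$ to $g^{-1}Dg$ (Section \ref{sec:pre}). Such paths exist for every $g$, and the segment is admissible whenever it is Fredholm. Write $\cB_s$ for the boundary operators along the path, and use $\pm$ for chiral components.

\begin{theoremB}
For every unitary $g$ and every admissible path,
\[
\sflow(\cD_s)=\int_N\hat A(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g)+\langle\eta^\bullet(B),\Ch_\bullet({}^\partial g)\rangle+w ,
\]
where $w$ is the net number of eigenvalues of $B^-\cB_s^+$ that cross the negative real axis counterclockwise. Moreover,
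\begin{equation}\label{eq:closed}
\langle\eta^\bullet(B),\Ch_\bullet({}^\partial g)\rangle=\frac1{2\pi}\Arg\det\bigl(B^-g^{-1}B^+g\bigr),
\end{equation}
the regularized sum of the principal arguments of the eigenvalues, divided by $2\pi$.
\end{theoremB}

An eigenvalue that ends on the negative axis contributes $\pm\frac12$ to $w$ and $0$ to \eqref{eq:closed}. Thus \eqref{eq:xie} holds exactly when $w=0$. The spectral flow follows a continuous branch of the argument of a determinant, whereas the eta cochain selects the principal branch.

Several ingredients come from earlier work. The relation between the spectral flow and the degree one eta form of the boundary family is known from Dai--Freed \cite{DF}, Melrose--Piazza \cite{MP} and Dai--Zhang \cite{DZ1,DZ2}. We prove the version we need by Getzler's method \cite{G1}, as in \cite[Section 4]{X}. The determinant in \eqref{eq:closed} is the one used by Atiyah and Singer \cite{AS} to study anomalies. Perrot \cite{P} relates a renormalized eta cochain of a spectral triple to renormalized determinants of unitaries homotopic to the identity. Wu's cochain has a finite radius of convergence \cite{W}, and Lesch, Moscovici and Pflaum \cite{LMP} avoid almost flatness by passing to finite cochains and relative $K$-classes. We keep Wu's cochain and sum its pairing exactly, using the unitarity of $g$.

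The paper is organized as follows. Section \ref{sec:pre} fixes conventions and shows that certain local terms vanish. Section \ref{sec:eta} proves \eqref{eq:closed}. Section \ref{sec:main} proves Theorems B and A(i), using two propositions on spectral flow from Section \ref{sec:sflow}. Section \ref{sec:sharp} constructs the examples of Theorem A(ii).

\section{Preliminaries}\label{sec:pre}

\subsection{Dirac Operators and Admissible Paths}
Let $Y=\partial N$ have dimension $2m\ge2$. The interior of $N$ is $M\cup(-\infty,0]_x\times Y$, with $M$ compact and a product metric near the end. The function $e^x$ defines the boundary of $N$. On the end the spin Dirac operator, tensored with $\mathbb C^r$, is
\[
D_\circ=c(dx)\partial_x+B_\circ .
\]
We grade the space $H=H^+\oplus H^-$ of $\mathbb C^r$-valued $L^2$ spinors on $Y$ by $\Gamma=ic(dx)$, and put $\Str=\Tr(\Gamma\,\cdot)$. An odd operator $X$ has components $X^\pm:H^\pm\to H^\mp$.

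A \emph{perturbation} is a sum of two terms. The first is a smooth Hermitian endomorphism over $N$. The second acts on the end as a family of self-adjoint smoothing operators on $Y$, which is smooth in $e^x\in[0,1]$ and vanishes near $x=0$. Both terms must be odd at $\partial N$. A perturbation has \emph{product type} if it is independent of $x$ for $x\ll0$. Adding a perturbation to $D_\circ$ gives a self-adjoint operator $\cD$ with an odd boundary operator $\cB$, and $\cD$ is Fredholm if and only if $\cB$ is invertible.

Fix a smooth function $\rho(x)$ equal to $1$ for $x\le-4$ and to $0$ for $x\ge-3$. Throughout,
\[
D=D_\circ+\rho A,\qquad B=B_\circ+A,
\]
where $A$ is odd, self-adjoint and smoothing, and $B$ is invertible. If $B_\circ$ is invertible, we take $A=0$. Otherwise $\operatorname{ind}B_\circ^+=0$ by cobordism invariance, and we take an odd self-adjoint unitary of $\ker B_\circ$, extended by zero.

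We write $g$ also for ${}^\partial g$, and set
\[
\omega=g^{-1}dg,\qquad V=g^{-1}[B,g],\qquad B_u=B+uV,\qquad L=B_0^-B_1^+ .
\]
The $B_u$ are the boundary operators of $D_u=(1-u)D+ug^{-1}Dg$, and $L$ is the operator in \eqref{eq:closed}.

An \emph{admissible path} is a piecewise smooth path $\cD_s$, $0\le s\le1$, of Fredholm perturbations of $D_\circ$ from $D$ to $g^{-1}Dg$. Its spectral flow is defined as in \cite{BLP}. To construct one, let $\Psi$ be a perturbation with boundary value $-i\Gamma V$, and put $\cD_s=D_s+\delta s(1-s)\Psi$. Then
\[
\cB_s^+=B^++\bigl(s+i\delta s(1-s)\bigr)V^+ .
\]
By the analytic Fredholm theorem, $B^++zV^+$ is invertible outside a discrete set of $z\in\mathbb C$, and this set contains neither $0$ nor $1$. So the path is admissible for small $\delta\neq0$.

\subsection{Chern Characters and the Eta Cochain}
As in \cite{X}, $\Ch_\bullet(g)$ has components $\Ch_{2k+1}(g)=k!\Tr(g^{-1},g,\dots,g^{-1},g)_{2k+1}$, and
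\[
\Ch^{\mathrm{dR}}_\bullet(g)=\sum_{k\geq0}\frac{k!}{(2\pi i)^{k+1}(2k+1)!}\tr\omega^{2k+1}.
\]
The form $\hat A(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g)$ is smooth on $N$, so its regularized integral is an ordinary integral. We use the spinor module for which Getzler's formula on closed manifolds \cite{G1} reads $\sflow=\int\hat A\wedge\Ch^{\mathrm{dR}}_\bullet(g)$.

Put $\langle X_0,\dots,X_n\rangle_t=\int_{\Delta^n}\Str(X_0e^{-\sigma_0t^2B^2}\cdots X_ne^{-\sigma_nt^2B^2})\,d\sigma$. For $n=2k+1$, the value of the eta cochain $\eta^n(B)$ on $(a_0,\dots,a_n)$ is
\[
\frac{(-1)^k}{2\pi i}\sum_{l=0}^{n}(-1)^l\int_0^\infty\langle a_0,[tB,a_1],\dots,[tB,a_l],B,[tB,a_{l+1}],\dots,[tB,a_n]\rangle_t\,dt .
\]
We have written out the constant, which in \cite{G2,X} is part of a Clifford supertrace. The pairing with $\Ch_\bullet(g)$ is the series $\sum_k\langle\eta^{2k+1}(B),\Ch_{2k+1}(g)\rangle$.

\subsection{Vanishing of Local Terms}

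\begin{lemma}\label{lem:local}
Let $P_0,\dots,P_n$ be monomials in $B$ and $V$ of total degree $d$, and let $\Lambda_j=B_{v_j}B_{u_j}$ with $u_j,v_j\in[0,1]$. For $\tau_j\ge0$ and $0<\tau=\sum\tau_j\le2$,
\[
\Str\bigl(P_0e^{-\tau_0\Lambda_0}\cdots P_ne^{-\tau_n\Lambda_n}\bigr)=O(\tau^{(1-d)/2}),
\]
uniformly in $\tau_j,u_j,v_j$.
\end{lemma}

\begin{proof}
We first treat $\Str(Pe^{-\tau B^2})$ for a single monomial $P$ of degree $d$. It vanishes if $d$ is odd. It also vanishes if $P$ contains no $V$, since $B$ is odd and invertible. In the remaining case $d\geq2$. By Duhamel's formula the smoothing operator $A$ changes the supertrace by $O(1)$, so we may assume $B=B_\circ$ and $V=c(\omega)$.

We use invariance theory \cite{ABP,Gi}. There is an expansion
\[
\Str(Pe^{-\tau B^2})\sim\sum_{j\ge0}\tau^{(j-2m-d)/2}\int_Ya_j .
\]
Here $a_j$ is a universal polynomial in the tensors $\nabla^iR$, where $R$ is the curvature, times a single matrix trace of a nonempty product of tensors $\nabla^i\omega$. It has weight $j$, where $\nabla^iR$ has weight $i+2$ and $\nabla^i\omega$ has weight $i+1$. It is $SO(2m)$-invariant and changes sign with the orientation. By Weyl's theorem it is a combination of complete contractions in which $2m$ indices are alternated.

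By the Bianchi identities, at most $i+2$ indices of $\nabla^iR$ can be alternated with a nonzero result, with equality only if $i=0$. The tensor $\nabla^i\omega$ has $i+1$ indices. Hence $a_j=0$ for $j<2m$. For $j=2m$, the curvature is undifferentiated and all indices of each $\nabla^i\omega$ are alternated. Since $d\omega=-\omega^2$, the form $a_{2m}\,d\mathrm{vol}$ is then a sum of even forms times $\tr\omega^{2l}$, $l\ge1$. These traces vanish by cyclicity. This proves the estimate for $\Str(Pe^{-\tau B^2})$.

For the general case let $\Lambda$ be one of the $\Lambda_j$, and put $\delta(P)=\Lambda P-PB^2$. This operation raises the degree by two. It raises the order by at most one, since $B^2$ has scalar principal symbol and $\Lambda-B^2$ has order one. Taylor's formula for $a\mapsto e^{-a\Lambda}Pe^{-(b-a)B^2}$ gives
\[
e^{-b\Lambda}P=\sum_{l<q}\frac{(-b)^l}{l!}\delta^l(P)e^{-bB^2}+\frac{(-1)^q}{(q-1)!}\int_0^b(b-a)^{q-1}e^{-a\Lambda}\delta^q(P)e^{-(b-a)B^2}da .
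\]
Apply this with $q=2m+2$ to each heat factor, starting from the right. The main terms are $O(\tau^l)\Str(Pe^{-\tau B^2})$ with $P$ of degree $d+2l$, so they satisfy the estimate.

Each remainder is $O(\tau^l)$, with $l\ge q$, times an average of products of heat operators of total time $\tau$ and operators of total order at most $d+l$. One of the heat times is at least $\tau/(n+2)$. Such a product therefore maps $L^2$ to the Sobolev space of order $2m+1$ with norm $O(\tau^{-(d+l+2m+1)/2})$, which also bounds its trace norm. So the remainders are $O(\tau^{(1-d)/2})$.
\end{proof}

\subsection{Determinants and the Crossing Number}
Put $\Arg z\in(-\pi,\pi)$ for $z\notin\mathbb R$, and $\Arg z=0$ for \emph{all} real $z$. With Euler's constant $\gamma$ and $\Ein z=\int_0^z(1-e^{-s})\,ds/s$, define
\[
\phi(z)=ze^{\gamma-\Ein z},\qquad \ell(z)=\Arg z-\im\Ein z .
\]
The entire function $\phi$ vanishes only at $0$, and $\phi'/\phi=e^{-z}/z$. Off $(-\infty,0]$, $\ell$ is a continuous argument of $\phi$. For $\re z>0$ we have $\phi(z)=\exp(-\int_1^\infty e^{-sz}ds/s)$.

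Let $\cB$ be a boundary operator. The operator $\Lambda=B^-\cB^+$ is a first order perturbation of $B^-B^+$. It has discrete eigenvalues $\mu_j$, counted with algebraic multiplicity, and only finitely many lie in any left half plane. For $\tau>0$ set
\[
\Det_\tau(\cB)=\det\phi(\tau\Lambda)=\prod_j\phi(\tau\mu_j),\qquad \Theta_\tau(\Lambda)=\sum_j\ell(\tau\mu_j).
\]
If $\cB$ is invertible, then $d\log\Det_\tau$ is the trace over $H^+$ of $\cB^{-1}d\cB\,e^{-\tau B\cB}$. Its complex conjugate is the trace of the same operator over $H^-$. Hence
\begin{equation}\label{eq:darg}
d\arg\Det_\tau=\frac1{2i}\Str\bigl(\cB^{-1}d\cB\,e^{-\tau B\cB}\bigr).
\end{equation}

Now let $\mu_j$ be the eigenvalues of $L$. The restriction of $B_0B_1$ to $H^-$ is similar to $L^*$. By Lidskii's theorem and Lemma \ref{lem:local},
\[
h(\tau):=\sum_j\im e^{-\tau\mu_j}=\frac1{2i}\Str e^{-\tau B_0B_1}=O(\tau^{1/2}).
\]
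Since $\partial_\tau\Theta_\tau(L)=h(\tau)/\tau$, we can define
\begin{equation}\label{eq:argdet}
\Arg\det L=\lim_{\tau\to0}\Theta_\tau(L)=\Theta_1(L)-\int_0^1h(\tau)\frac{d\tau}\tau .
\end{equation}
By the Mellin transform this equals $-\im\zeta'(0)$, where $\zeta(z)=\sum\mu_j^{-z}$ is formed with the principal branch and the negative eigenvalues are omitted.

Finally let $\cB_s$ be a path of invertible boundary operators with $\cB_0=B$. Divide $[0,1]$ into intervals, on each of which some circle about $0$ avoids the spectrum of $B^-\cB_s^+$ and encloses its part in the left half plane. The enclosed eigenvalues can be labelled continuously \cite[II.5.2, IV.3.5]{K}. For each of them take the increment of a continuous argument minus the increment of $\Arg$. The total, divided by $2\pi$, is the \emph{crossing number} $w\in\frac12\mathbb Z$. From the definitions,
\begin{equation}\label{eq:w}
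\int_{\cB_s}d\arg\Det_\tau=\Theta_\tau(B^-\cB_1^+)+2\pi w .
\end{equation}
So $w$ is independent of the choices, and invariant under homotopies with fixed endpoints. It is also invariant under deformations of $B$ and of the path through invertible operators, as long as $B^-\cB_1^+$ has no negative eigenvalue.

\section{The Eta Cochain and the Determinant}\label{sec:eta}

In this section we prove \eqref{eq:closed}.

\begin{theorem}\label{thm:eta}
For every unitary $g$ on $Y$, the series $\langle\eta^\bullet(B),\Ch_\bullet(g)\rangle$ converges absolutely to $\frac1{2\pi}\Arg\det L$.
\end{theorem}

\subsection{The Individual Terms}
In an integral over a simplex, let $E_j$ stand for $e^{-\sigma t^2B_j^2}$, where $\sigma$ runs through the successive coordinates. Since $[B,g]=gV$ and $[B,g^{-1}]=-Vg^{-1}$, the $k$-th term of the series is $\frac1{2\pi i}\int_0^\infty\theta_k(t)\,dt$, with
\[
\theta_k(t)=k!\,t^{2k+1}\sum_{l=0}^{2k+1}(-1)^l\int_{\Delta^{2k+2}}\Str(E_1VE_0VE_1\cdots VE_0)^{(l)}\,d\sigma .
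\]
There are $2k+1$ factors $V$. The superscript means that the heat factor $E_j$ standing after $l$ of them is replaced by $E_jB_jE_j$. By Lemma \ref{lem:local}, $\theta_k$ is bounded near $0$. It decays exponentially at infinity. Define also
\[
J_k(t^2)=\int_{\Delta^{2k+1}}\Str(B_1E_1VE_0VE_1\cdots VE_0)\,d\sigma ,
\]
so that $J_k(\tau)=O(\tau^{-k-1/2})$ near $0$.

\begin{lemma}\label{lem:terms}
We have $\int_0^\infty\re\theta_k\,dt=0$ and $\im\theta_k(t)=k!\,t^{2k+1}\im J_k(t^2)$.
\end{lemma}

\begin{proof}
We use the doubled operator of \cite{G1,X}. On $H\oplus H$ let
\[
\mathbf B=\begin{pmatrix}B_1&0\\0&-B_0\end{pmatrix},\qquad p=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Q=t\mathbf B+sp .
\]
Then $Q^2=t^2\mathbf B^2+stVp+s^2$. Consider the self-adjoint operators
\[
Z=\int_0^1e^{-aQ^2}\mathbf Be^{-(1-a)Q^2}da,\qquad Z'=\int_0^1e^{-aQ^2}p\,e^{-(1-a)Q^2}da .
\]
The Duhamel expansion in $stVp$ gives, for their matrix blocks,
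\begin{align*}
e^{s^2}\Str Z_{12}&=-\sum_k s^{2k+1}\theta_k(t)/k!,\\
e^{s^2}\Str\bigl(B_1(e^{-Q^2})_{12}\bigr)&=-\sum_k(st)^{2k+1}J_k(t^2).
\end{align*}

The operator $\Gamma$ anticommutes with $\mathbf B$ and commutes with $p$. Hence
\[
\partial_t\Tr(\Gamma e^{-Q^2})=-\Tr\bigl((\Gamma Q+Q\Gamma)Z\bigr)=-4s\re\Str Z_{12}.
\]
So $\re\theta_k$ is a constant multiple of the $t$-derivative of the coefficient of $s^{2k+2}$ in $e^{s^2}\Tr(\Gamma e^{-Q^2})$. This coefficient is $O(t)$ at $0$ by Lemma \ref{lem:local}, and tends to $0$ at infinity. The first claim follows.

The operator $\Gamma'=\diag(\Gamma,-\Gamma)$ anticommutes with $p$ and $Q$. Cyclicity of the trace and the substitution $a\mapsto1-a$ give $\Tr(\Gamma'pZ')=0$. This says that $\im\Str Z'_{12}=0$. Now $tZ=Qe^{-Q^2}-sZ'$, so
\[
tZ_{12}=tB_1(e^{-Q^2})_{12}+s(e^{-Q^2})_{22}-sZ'_{12}.
\]
The middle term has real supertrace. Taking imaginary parts and comparing powers of $s$ proves the second claim.
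\end{proof}

\subsection{Summation of the Series}
For $\mu>0$ put $R_j=(B_j^2+\mu)^{-1}$ and
\[
K=\sqrt\mu\,R_1^{1/2}VR_0^{1/2},\qquad C=R_1^{1/2}(\mu+B_1B_0)R_0^{1/2}.
\]
Substituting $V=B_1-B_0$ gives
\begin{equation}\label{eq:KC}
K^*K+C^*C=1,\qquad B_1R_1VR_0^{1/2}=R_0^{1/2}-R_1^{1/2}C .
\end{equation}
The operator $K$ is compact and $\|K\|\le1$. Equality holds only if $C$ has a kernel, that is, if $-\mu$ is an eigenvalue of $L$. We call these finitely many $\mu$ \emph{exceptional}.

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Write $\rStr X=\lim_{\varepsilon\to0}\Str(Xe^{-\varepsilon B^2})$ when the limit exists, and put $G_k=R_1^{1/2}C(K^*K)^kR_0^{1/2}$. By \eqref{eq:KC},
\[
\mu^kB_1R_1VR_0(VR_1VR_0)^k=R_0^{1/2}(K^*K)^kR_0^{1/2}-G_k .
\]
The first term on the right is self-adjoint, so its supertrace against $e^{-\varepsilon B^2}$ is real. Write each resolvent on the left as a Laplace transform. Lemma \ref{lem:local} and dominated convergence give
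\[
\psi_k(\mu):=\lim_{\varepsilon\to0}\im\Str(G_ke^{-\varepsilon B^2})=-\mu^k\int_0^\infty e^{-\mu\tau}\tau^{2k+1}\im J_k(\tau)\,d\tau .
\]
By Fubini's theorem $\psi_k$ is integrable, and Lemma \ref{lem:terms} yields
\begin{equation}\label{eq:term}
\langle\eta^{2k+1}(B),\Ch_{2k+1}(g)\rangle=-\frac1{4\pi}\int_0^\infty\psi_k(\mu)\,d\mu .
\end{equation}

We claim that $\sum_{k>m}|\psi_k|$ is integrable. Since $K^*K\le\|V\|^2R_0$, Weyl's law gives $\Tr(K^*K)^{m+1}=O((1+\mu)^{-1})$. For $k>m$, therefore, $G_k$ is of trace class and
\[
|\psi_k(\mu)|\le\mathrm{const}\,(1+\mu)^{-2}\|K\|^{2(k-m-1)} .
\]
Also $\|K\|\le\|V\|\sqrt\mu/(\lambda^2+\mu)$ tends to $0$ at both ends of $(0,\infty)$. This proves the claim away from the exceptional points.

Near an exceptional point $\mu_*$, apply Rellich's theorem \cite[VII.1--3]{K} to the analytic family $C^*C$. Its finitely many small eigenvalues $c_j$ have analytic orthonormal eigenvectors $v_j$, each in $H^+$ or $H^-$. The rest of the spectrum lies in some $[\delta,1]$ with $\delta>0$, and contributes $O((1-\delta)^k)$ to $\psi_k$. With $y_j=Cv_j$, the vector $v_j$ contributes
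\[
\pm(1-c_j)^k\im\langle y_j,R_1^{1/2}R_0^{1/2}v_j\rangle .
\]
The $\mu$-derivative of $C$ is $\dot C=R_1^{1/2}R_0^{1/2}-\frac12(R_1C+CR_0)$. The numbers $\langle y_j,R_1y_j\rangle$ and $\langle y_j,CR_0v_j\rangle=c_j\langle v_j,R_0v_j\rangle$ are real. Hence the imaginary part above equals
\[
\im\langle y_j,\dot Cv_j\rangle=\im\langle y_j,\dot y_j\rangle-c_j\im\langle v_j,\dot v_j\rangle .
\]
Write $y_j=(\mu-\mu_*)^lz_j$ with $z_j$ analytic and $z_j(\mu_*)\ne0$. Then the last expression is $O(\|y_j\|^2)=O(c_j)$. As $\sum_k(1-c_j)^k=1/c_j$, the sum $\sum_{k>m}|\psi_k|$ is bounded on a punctured neighborhood of $\mu_*$. The claim follows.

It remains to find the sum. For non-exceptional $\mu$,
\begin{align*}
\sum_kG_k&=R_1^{1/2}(C^*)^{-1}R_0^{1/2}=(\mu+B_0B_1)^{-1}\\
&=\int_0^1e^{-\tau(\mu+B_0B_1)}d\tau+(\mu+B_0B_1)^{-1}e^{-(\mu+B_0B_1)},
\end{align*}
and the part with $k>m$ converges in trace norm. We evaluate $\rStr$ of the first term by Lemma \ref{lem:local}, and of the second by Lidskii's theorem. The result is $\sum_k\psi_k=2F'$, where
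\[
F(\mu)=\sum_j\ell(\mu+\mu_j)-\int_0^1e^{-\mu\tau}h(\tau)\frac{d\tau}\tau .
\]
Real eigenvalues contribute nothing to $F$, so $F$ is $C^1$ on $[0,\infty)$. It tends to $0$ at infinity, and $F(0)=\Arg\det L$ by \eqref{eq:argdet}. Summing \eqref{eq:term} finishes the proof.
\end{proof}

\section{The Odd APS Index Theorem for Arbitrary Unitaries}\label{sec:main}

We now prove the index formula of Theorem B. On a finite dimensional space of product type perturbations, define the one-form
\[
\alpha_t=\frac t{\sqrt\pi}\,\btr\bigl(d\cD\,e^{-t^2\cD^2}\bigr),
\]
where $\btr$ is Melrose's $b$-trace \cite{M}.

\begin{theorem}\label{thm:main}
For every unitary $g$ and every admissible path $\cD_s$,
\[
\sflow(\cD_s)=\int_N\hat A(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g)+\langle\eta^\bullet(B),\Ch_\bullet(g)\rangle+w .
\]
\end{theorem}

\begin{proof}
Choose a homotopy $g_v$, fixed on $\partial N$, from $g$ to a unitary that is independent of $x$ for $x\le0$. The integral does not change, by Stokes' theorem. The paths
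\[
\cD_s+s(g_v^{-1}Dg_v-g^{-1}Dg)
\]
all have the same boundary operators and end at conjugates of $D$. So they have the same spectral flow and crossing number. We may thus assume that $g$ is independent of $x$ for $x\le0$.

By a homotopy with fixed endpoints, we may also assume that the path is piecewise linear with vertices of product type. It then lies in $D+\mathcal V$, for a finite dimensional space $\mathcal V$ of product type perturbations.

Fix $t>0$ and put $\tau=t^2$. Where $\cB$ is invertible, Duhamel's formula gives
\begin{align*}
\beta_\tau&:=\Str\bigl(\cB^{-1}d\cB\,(e^{-\tau\cB^2}-e^{-\tau B\cB})\bigr)\\
&\phantom{:}=\tau\int_0^1\Str\bigl(d\cB\,e^{-a\tau\cB^2}(\cB-B)e^{-(1-a)\tau\cB B}\bigr)\,da .
\end{align*}
The second expression is smooth on all of $D+\mathcal V$. So is $\varpi_t=\alpha_t+\frac1{4\pi i}\beta_\tau$. By Proposition \ref{prop:sflow} below and \eqref{eq:darg},
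\begin{equation}\label{eq:split}
\sflow=\int\varpi_t+\frac1{2\pi}\int d\arg\Det_\tau ,
\end{equation}
both for our path and for any piecewise linear loop of Fredholm operators.

For a loop in a ball of Fredholm operators, the spectral flow and the last term of \eqref{eq:split} vanish. Hence $d\varpi_t=0$ at the Fredholm points. These points are dense, by the analytic Fredholm theorem on lines through $D$. So $\varpi_t$ is closed on $D+\mathcal V$. We may therefore integrate it along the segment $D_u$, whether or not that segment is Fredholm. Using \eqref{eq:w},
\[
\sflow(\cD_s)=\int_{D_u}\alpha_t+\frac1{4\pi i}\int_{D_u}\beta_\tau+\frac1{2\pi}\Theta_\tau(L)+w .
\]

Now let $t\to0$. The first term tends to $\int_N\hat A(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g)$, by Proposition \ref{prop:small} below. The second is $O(\tau^{1/2})$, by Lemma \ref{lem:local} with $d=2$. The third tends to the eta pairing, by \eqref{eq:argdet} and Theorem \ref{thm:eta}.
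\end{proof}

The next lemma shows where the constant $2$ comes from.

\begin{lemma}\label{lem:flat}
Let $B_0$ and $B_1=B_0+V$ be self-adjoint operators with $|B_0|,|B_1|\ge\lambda>0$ and $\|V\|\le2\lambda$. If $\|V\|<2\lambda$, then $B_u$ is invertible for all $u\in[0,1]$. If all these $B_u$ are invertible, then no $B_0B_u$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
The first claim follows from $\|B_uf\|\ge(\lambda-\min(u,1-u)\|V\|)\|f\|$.

Suppose $B_0B_uf=-\sigma^2f$ with $\sigma>0$ and $f\ne0$. Put $f'=B_uf/\sigma$, so that $B_0f'=-\sigma f$. Then
\begin{align*}
u\langle Vf,f'\rangle&=\sigma(\|f'\|^2+\|f\|^2)=\|B_uf\|\,\|f'\|+\|B_0f'\|\,\|f\|\\
&\ge\bigl(2\lambda-(1-u)\|V\|\bigr)\|f\|\,\|f'\|\ge u\|V\|\,\|f\|\,\|f'\| .
\end{align*}
So equality holds in the Cauchy--Schwarz inequality, and $Vf=cf'$. The first line gives $uc>\sigma$. But then $B_{u'}f=0$ for $u'=u-\sigma/c\in(0,u)$, a contradiction.
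\end{proof}

\begin{corollary}
Theorem A(i) holds.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:flat} the segment is admissible and has $w=0$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Spectral Flow}\label{sec:sflow}

We prove the two propositions used above. All operators in this section have product type, and $g$ is independent of $x$ for $x\le0$. We extend $x$ to $M$ as the distance from $\partial M$.

The smoothing part of a perturbation is bounded on all Sobolev spaces and commutes with functions of $x$. So elliptic estimates hold for $\cD$, and $e^{i\xi\cD}$ propagates with speed at most one in $x$. The argument of Cheeger, Gromov and Taylor \cite{CGT} then has the following consequences for a Schwartz function $f$. The kernel of $f(\cD)$ and its derivatives are bounded by Schwartz seminorms of $f$. If two such operators, possibly on $\mathbb R\times Y$, coincide where $|x-x_1|<R$, with $R\ge1$, their kernels at $x=x_1$ differ by at most
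\begin{equation}\label{eq:cgt}
\mathrm{const}\sum_{j\le J}\int_{|\xi|\ge R/2}|\hat f^{(j)}(\xi)|\,d\xi ,
\end{equation}
where $J$ depends on the number of derivatives taken. The same expression bounds the kernel of $f(\cD)$ where $|x-x'|\ge R$.

In particular the heat operators are smoothing $b$-operators. The corresponding estimates hold uniformly for the products in Duhamel's formula, where one heat time is bounded below. Replacing $\partial_x$ by $i\xi$ gives the indicial families
\[
\widehat\cD(\xi)=\cB+\xi\Gamma,\qquad \widehat\cD(\xi)^2=\cB^2+\xi^2 .
\]
For smoothing $b$-operators we have Melrose's formula \cite[Proposition 5.9]{M}
\begin{equation}\label{eq:defect}
\btr[X,X']=\frac i{2\pi}\int_{\mathbb R}\Tr\bigl(\partial_\xi\widehat X(\xi)\,\widehat{X'}(\xi)\bigr)\,d\xi .
\end{equation}

\begin{proposition}\label{prop:sflow}
Let $\cD_s$ be a piecewise linear path of Fredholm operators of product type, with $\cD_1=\cD_0$ or $\cD_1=g^{-1}\cD_0g$. For every $t>0$,
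\[
\sflow(\cD_s)=\int_{\cD_s}\alpha_t+\frac1{4\pi i}\int_0^1\Str\bigl(\cB_s^{-1}\dot\cB_se^{-t^2\cB_s^2}\bigr)\,ds .
\]
\end{proposition}

\begin{proof}
We show that the right side is independent of $t$, and then let $t\to\infty$. Here put $E_a=e^{-at^2\cD^2}$. By Duhamel's formula,
\begin{multline*}
\partial_t\bigl(t\,\btr(\dot\cD E_1)\bigr)-\partial_s\btr(\cD E_1)\\
=t^2\int_0^1\btr\bigl([\cD^2E_a,\dot\cD E_{1-a}]+[\cD E_a,\dot\cD\cD E_{1-a}]\bigr)\,da .
\end{multline*}
Apply \eqref{eq:defect}. The first commutator leads to the trace of an odd operator, which is zero. For the second, $\partial_\xi(\widehat\cD\widehat E_a)=(\Gamma-2at^2\xi\widehat\cD)\widehat E_a$. After odd operators are discarded, the integrand in \eqref{eq:defect} is $e^{-t^2\xi^2}\Str(\dot\cB\cB e^{-t^2\cB^2})$. So the displayed expression equals
\[
\frac{it}{2\sqrt\pi}\Str(\dot\cB\cB e^{-t^2\cB^2})=\frac{t}{2i\sqrt\pi}\Str(\cB\dot\cB e^{-t^2\cB^2}).
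\]
Conjugation by $g$ preserves the $b$-trace, so the term $\partial_s\btr(\cD E_1)$ integrates to zero. Thus
\[
\partial_t\int_{\cD_s}\alpha_t=\frac t{2\pi i}\int_0^1\Str(\cB\dot\cB e^{-t^2\cB^2})\,ds .
\]
This cancels the $t$-derivative of the boundary term in the proposition. That boundary term tends to $0$ as $t\to\infty$.

It remains to prove that $\int\alpha_t$ tends to the spectral flow. Divide the path into short intervals. On each, choose $0<\delta<\delta'$ such that $|\cD_s|$ has no spectrum in $[\delta,\delta']$ and its spectral projection $\Pi_s$ for $[0,\delta]$ has finite rank. Then $(1-\Pi)E_1=f_t(\cD)$, where $f_t$ is even and $tf_t\to0$ in the Schwartz space.

On $\mathbb R\times Y$, an even function of $c(dx)\partial_x+\cB$ commutes with $\Gamma$. Its product with $\dot\cB$ therefore has zero trace on each slice $\{x\}\times Y$. By \eqref{eq:cgt}, $\btr(\dot\cD f_t(\cD))$ is bounded by a Schwartz seminorm of $f_t$. So this part contributes nothing in the limit.

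The finite rank part of $\alpha_t$ is $\frac12\,d\Tr(\Pi\operatorname{erf}(t\cD))$. Its integral tends to half the change in the signature of $\Pi\cD$. This is the spectral flow over the interval minus half the change in $\dim\ker\cD$. Add over the intervals, and use $\dim\ker\cD_1=\dim\ker\cD_0$.
\end{proof}

\begin{proposition}\label{prop:small}
Whether or not the segment $D_u$ is Fredholm,
\[
\lim_{t\to0}\int_{D_u}\alpha_t=\int_N\hat A(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g).
\]
\end{proposition}

\begin{proof}
We have $D_u=D_\circ+uc(\omega)+\rho A_u$, where $A_u=(1-u)A+ug^{-1}Ag$.

On $\{x\ge-2\}$ we may drop $\rho A_u$, by \eqref{eq:cgt}. What remains is the Dirac operator twisted by $d+u\omega$. The odd local index theorem \cite{BF,G1} states that the diagonal density of $\frac t{\sqrt\pi}\tr(\dot D_ue^{-t^2D_u^2})$ converges locally uniformly, and that the integral of its limit over $u\in[0,1]$ is the top degree part of $\hat A\wedge\Ch^{\mathrm{dR}}_\bullet(g)$. That part vanishes for $x\le0$. So this region gives the stated limit.

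On $\{x\le-2\}$, \eqref{eq:cgt} lets us replace $D_u$ by the operator $c(dx)\partial_x+\cB(x)$ on $\mathbb R\times Y$, where $\cB(x)=B_\circ+uc(\omega)+\rho(x)A_u$. Its square is $S+W$, with
\[
S=-\partial_x^2+\cB(x)^2,\qquad W=\rho'(x)c(dx)A_u .
\]
Since $S$ is even and $\dot D_u$ is odd, $\dot D_ue^{-t^2S}$ has zero trace on each slice.

The operator $\rho'(x)(1-\partial_x^2)^{-1}$ is of trace class on $L^2(\mathbb R)$, and $A_u$ is smoothing. Hence $We^{-\tau S}$ and $e^{-\tau(S+W)}W$ have trace norm $O(\tau^{-1})$. By Duhamel's formula, $e^{-t^2(S+W)}-e^{-t^2S}$ has bounded trace norm as $t\to0$. So this region contributes $O(t)$ to $\int\alpha_t$.
\end{proof}

\section{Sharpness of the Constant}\label{sec:sharp}

We prove Theorem A(ii). In this section $A=0$, and $w(g)$ denotes the crossing number of the segment $B_u$, which depends only on the boundary data. By Theorem \ref{thm:main}, it is the difference of the two sides of \eqref{eq:xie}.

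\subsection{The Two-Torus}
Let $Y=\mathbb R/\pi\mathbb Z\times\mathbb R/2\pi\mathbb Z$, with spinors antiperiodic in $y_1$ and periodic in $y_2$. This is the spin boundary of a solid torus. In suitable trivializations $B^+=-i\partial_1+\partial_2$. It acts on the Fourier modes as multiplication by $1+l$, where $l\in\Omega=2\mathbb Z+i\mathbb Z$. Thus $\lambda=1$.

Put $a_2=1+i$ and $a_3=1-2i$. For real $s=(s_2,s_3)$ and small $\varepsilon>0$, define
\[
X_0=\diag(1,a_2,a_3),\quad X_1=e^{\varepsilon S}\diag(-1,a_2,a_3)e^{-\varepsilon S},\quad
S=\begin{pmatrix}0&-s_2&-s_3\\ s_2&0&0\\ s_3&0&0\end{pmatrix}.
\]
The matrices $X_j-1$ are normal with spectrum in $\Omega$. Taking Hermitian real and imaginary parts, we obtain smooth unitaries on $Y$,
\[
U_j=\exp\bigl(iy_1\re(X_j-1)+iy_2\im(X_j-1)\bigr),\qquad U_j^{-1}B^+U_j=B^++X_j-1 .
\]
Let $g_s=U_1U_0^{-1}$. After conjugation by $U_0$, the operator $B_u^+$ is the direct sum over $l\in\Omega$ of the matrices $l+X_u$, where $X_u=(1-u)X_0+uX_1$. In particular
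\[
\|[B,g_s]\|=\|X_1-X_0\|=2+O(\varepsilon).
\]

\begin{lemma}\label{lem:torus}
Let $g$ be $g_{(6,5)}^{\pm1}$ or $g_{(1,0)}^{\pm1}$. For small $\varepsilon>0$, all $B_u$ are invertible and $L$ has no negative eigenvalue. Moreover $w(g_{(6,5)}^{\pm1})=\mp1$ and $w(g_{(1,0)}^{\pm1})=0$.
\end{lemma}

\begin{proof}
For $l\ne0$ we claim that $(l+X_0)^*(l+X_u)$ has no spectrum in $(-\infty,0]$. For large $|l|$ this follows from Lemma \ref{lem:flat}. For the finitely many remaining $l$, it suffices by compactness to check it at $\varepsilon=0$. The matrix is then diagonal, with entries $\overline{(l+1)}(l+1-2u)$ and $|l+a_j|^2>0$. The first entry lies in $(-\infty,0]$ only if the segment $[l-1,l+1]$ contains $0$, which forces $l=0$.

So only the mode $l=0$ matters. Put $T=X_0^{-1}X_1$ and $T'=X_0^*X_1$. If $T$ has no negative eigenvalue, then every $X_u=X_0(1-u+uT)$ is invertible, and
\begin{equation}\label{eq:matrix}
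2\pi w=\sum_{z\in\operatorname{spec}T}\Arg z-\sum_{z\in\operatorname{spec}T'}\Arg z .
\end{equation}

Both matrices have the form $\diag(1,b_2,b_3)X_1$, with $b_j=1/a_j$ for $T$ and $b_j=\bar a_j$ for $T'$. Each has two eigenvalues near the positive axis and a simple eigenvalue near $-1$. For $j=2,3$ we have
\begin{gather*}
(X_1)_{1j}=(X_1)_{j1}=-\varepsilon s_j(1+a_j)+O(\varepsilon^2),\\
(X_1)_{11}=-1+\varepsilon^2\textstyle\sum_js_j^2(1+a_j)+O(\varepsilon^3).
\end{gather*}
By second order perturbation theory, the eigenvalue near $-1$ is
\[
-1+\varepsilon^2\sum_{j=2,3}s_j^2\,\frac{(1+a_j)(1-b_j)}{1+a_jb_j}+O(\varepsilon^3).
\]
The imaginary part of the coefficient of $\varepsilon^2$ is
\[
\tfrac34s_2^2-\tfrac65s_3^2\quad\text{for }T,\qquad\qquad\tfrac23(s_2^2-s_3^2)\quad\text{for }T'.
\]

For $s=(1,0)$ both numbers are positive, so the right side of \eqref{eq:matrix} tends to $0$ as $\varepsilon\to0$. For $s=(6,5)$ they are $-3$ and $22/3$, so it tends to $-2\pi$. Since $w$ is an integer, this gives its value for small $\varepsilon$.

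Passing to $g_s^{-1}$ interchanges $X_0$ and $X_1$. The argument for $l\neq0$ is the same, while $T$ and $T'$ become $T^{-1}$ and $T'^*$. This reverses the sign in \eqref{eq:matrix}.
\end{proof}

Now take $g=g_{(6,5)}\oplus g_{(1,0)}^{-1}$. Letting $\varepsilon\to0$ deforms it to a unitary of the form $U\oplus U^{-1}$. So $g$ is null-homotopic and extends over the solid torus. It satisfies
\[
w(g^{\pm1})=\mp1,\qquad \|[B,g]\|=(2+O(\varepsilon))\lambda .
\]
Direct sums of copies of $g$ or $g^{-1}$ realize every nonzero integer, and $g=1$ realizes $0$. This proves Theorem A(ii) for $n=3$.

At $\varepsilon=0$ we have $\|[B,g]\|=2\lambda$, and $B_{1/2}$ has a kernel. So the Fredholm condition in the second sentence of Theorem A(i) is not automatic.

\subsection{Higher Dimensions}
Keep $Y$ and $g$ as above, and put
\[
Q(u,\sigma)=\begin{pmatrix}B_u&\sigma\\ \sigma&-B_0\end{pmatrix}.
\]
For $\sigma>0$, this operator has a kernel exactly when $-\sigma^2$ is an eigenvalue of $B_0B_u$. By Lemma \ref{lem:torus} and the bound $Q(1,\sigma)^2\ge\sigma^2-\sigma\|V\|$, there is $\delta\in(0,1)$ such that
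\begin{equation}\label{eq:gap}
|B_u|\ge\delta\quad(0\le u\le1),\qquad |Q(1,\sigma)|\ge\delta\quad(\sigma\ge0).
\end{equation}

Let $Y'$ be a flat torus of dimension $n-3>0$ with periodic spinors. Choose a smooth projection $e$ over $Y'$ such that the Dirac operator $B'$ twisted by the range of $e$ has index one. Dilate $Y'$ by a large factor $\varrho$. On $Y\times Y'$ consider
\[
\tilde g=g\otimes e+1\otimes(1-e).
\]
This unitary is null-homotopic, so it extends over the product of the solid torus with $Y'$. We still have $\lambda=1$, and the commutator of $\tilde g$ with the boundary Dirac operator has norm $2+O(\varepsilon)+O(1/\varrho)$.

Replace the trivial connection on the second tensor factor by $e\circ d\circ e+(1-e)\circ d\circ(1-e)$. This changes the boundary operators along the segment by $O(1/\varrho)$ in norm. Call the new operators $\tilde B_u$, and form $\tilde Q$ from them.

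On the range of $1-e$, $\tilde B_u$ is independent of $u$ and $|\tilde B_u|\ge1$. On the range of $e$,
\[
\tilde B_u=B_u\otimes1+\Gamma\otimes B',\qquad \tilde B_u^2=B_u^2+B'^2,\qquad \tilde Q^2=Q^2+B'^2 .
\]
So \eqref{eq:gap} holds for the new operators with the same $\delta$, and eigenvalues can meet the negative axis only on $H\otimes\ker B'$. Each vector in a basis of $\ker B'^+$ gives a copy of the family on $Y$. Each vector in a basis of $\ker B'^-$ gives a copy with the grading reversed, whose eigenvalues are the complex conjugates. Up to the sign fixed by the orientation, the crossing number of $\tilde B_u$ is therefore $w(g)\operatorname{ind}B'^+=-1$.

For large $\varrho$, the bounds \eqref{eq:gap} persist with $\delta/2$ along the linear deformation back to the trivial connection. By the invariance noted after \eqref{eq:w}, the crossing number does not change. So the segment for $\tilde g$ is Fredholm and $w(\tilde g)=\pm1$. Starting from $g^{-1}$ gives the opposite sign. Taking direct sums completes the proof of Theorem A(ii). \qed

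\end{document}
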